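# KAZHDAN GROUPS OF AUTOMORPHISMS OF GENERALIZED THOMPSON GROUPS

Claude

*Autonomous unpublished manuscript*

## CONTENTS

0. Introduction
1. Bases
2. Groups of diagrams
3. Twists
4. A limit action
5. Restrictions on the limit action
6. On the structure of the automorphism groups
7. Questions

## 0. INTRODUCTION

**0.1. Results.** We show that for every $n\ge3$ the generalized Thompson groups have infinite groups of outer automorphisms with Kazhdan's property (T). Moreover, the simple groups $T_{n,r}$ and $F_n^s$ are normal subgroups of Kazhdan groups of their own automorphisms. Neither statement holds for $n=2$.

We use the notation of Brin and Guzmán [4], except that functions act on the left and $[g,h]=ghg^{-1}h^{-1}$. The group $A_n(\mathbf R)$ consists of the piecewise linear (PL) homeomorphisms of $\mathbf R$ that preserve $\mathbf Z[\frac1n]$, have powers of $n$ as slopes, and break only on a discrete subset of $\mathbf Z[\frac1n]$. Its subgroups $F_n$, $F_{n,\infty}$ and $F_n^0$ consist of the elements that near $\pm\infty$ are, respectively, translations by integers, translations by multiples of $n-1$, and the identity. The simple group $F_n^s$ is the commutator subgroup of both $F_n^0$ and $F_{n,\infty}$. The analogue of $A_n(\mathbf R)$ on $\mathbf R/r\mathbf Z$ is $T_{n,r}$, which is simple when $r$ is prime to $n-1$ [5]. Translation by $r$ is $t_r$. Each automorphism of these groups is conjugation by a unique homeomorphism, and is *exotic* if that homeomorphism is not PL.

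Our results hold for every $n\ge3$.

I. There is an infinite group $G$ with property (T) that acts on $F_n$, $F_{n,\infty}$ and every $T_{n,r}$, with every non-trivial element exotic. It embeds in the automorphism group and in the outer automorphism group of each (Theorem 6.1.1).

II. The group $F_n^s$ is a normal subgroup of a subgroup of $\mathrm{Aut}(F_{n,\infty})$ with property (T) (Theorem 6.1.2).

III. If $r$ is prime to $n-1$, then the subgroup $T_{n,r}\rtimes G$ of $\mathrm{Aut}(T_{n,r})$ has property (T) (Theorem 6.1.3).

IV. For such $r$, the pairs $(\mathrm{Aut}(F_{n,\infty}),F_n^s)$ and $(\mathrm{Aut}(T_{n,r}),T_{n,r})$ have relative property (T) (Corollary 6.2.1).

The Thompson groups act properly on CAT(0) cube complexes and on Hilbert spaces [7]. By IV, no such action of $F_{n,\infty}$ or of a simple $T_{n,r}$ extends to the automorphism group when $n\ge3$.

**0.2. Background and remarks.** Brin determined $\mathrm{Aut}(F)$ and $\mathrm{Aut}(T)$ in [3]. Brin and Guzmán discovered exotic automorphisms for $n\ge3$, found a copy of $F$ among them, and asked for the structure of the automorphism groups [4]. Olukoya [13], building on [2], described $\mathrm{Aut}(T_{n,r})$ by transducers and found $F$ in $\mathrm{Out}(T_{n,r})$ for all $r$.

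The paper [4] compares these groups with automorphism groups of free groups, which have property (T) in large rank [9]. Our results carry the comparison over to rigidity. We do not determine the full automorphism groups, and we do not decide whether they are finitely generated.

The group $G$ acts faithfully on an interval, so it is also an example of the kind requested in [12, Questions 2 and 3]. Exotic elements are essential here, since Kazhdan groups of PL circle homeomorphisms are finite [11].

Our proof of property (T) follows a strategy that Nitsche introduced for automorphisms of free groups and that Sauer and Schesler developed in [15]. The limit action of Section 4.1, and the idea that weak limits of generators are projections, are taken from there. We give full proofs, since the algebraic hypotheses of [15] are not the ones available here. Our twists generalize the lifts of [4]. The changes of basis are Tietze transformations of the kind used for diagram groups [8], and Lemma 2.1.1(b) is an argument from [6].

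**0.3. The structure of the paper.** Section 1 replaces $n$-fold subdivision by an equivalent subdivision rule with any number of letters. This lets a "large rank" argument run for a fixed $n$. Section 2 studies the PL groups defined by parts of this rule, and Section 3 uses them to build automorphisms. Sections 4 and 5 prove property (T). Section 6 derives I–IV, and Section 7 lists questions.

## 1. BASES

**1.1. Arrows, bases and automorphisms.** Fix $n\ge3$. Let $C$ be the ordered Cantor set obtained from $[0,1]$ by doubling the interior points of $\mathbf Z[\frac1n]$. A *letter* is a symbol standing for a concatenation of finitely many copies of $C$. Alphabets are finite and contain the letter $x=C$. A word stands for the concatenation of its letters, and so lies over an interval $[0,k]$.

An *arrow* $u\to v$ between words is an order isomorphism induced by the restriction $[0,k]\to[0,l]$ of an element of $A_n(\mathbf R)$. We write $\oplus$ for concatenation of maps. Given a set of arrows, called *cells*, a *diagram* over it is a composition of maps $1_p\oplus c^{\pm1}\oplus1_q$ with $c$ a cell.

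A *basis* is a family of cells $\sigma_s:s\to w_s$, one for each letter, over which every arrow is a diagram. The subdivision $x\to x^n$ is a basis for the alphabet $\{x\}$ [4, Section 2.2]. Two moves take bases to bases.

1. Add a letter that is a copy of a word, with the identification as its cell.
2. Follow one $\sigma_s$ by a diagram over the other cells.

A family $\epsilon=(\epsilon_s)$ of order automorphisms of the letters acts on each word, finite or infinite, letter by letter. For $f:u\to v$ put ${}^\epsilon f=\epsilon_vf\epsilon_u^{-1}$. We call $\epsilon$ an *automorphism* if this operation permutes the arrows.

**Lemma 1.1.1.** *The partitions of a word obtained by iterating a basis separate points. If $\sigma$ and $\tau$ are bases with the same words $w_s$, then exactly one automorphism satisfies ${}^\epsilon\sigma_s=\tau_s$ for all $s$.*

*Proof.* Call a diagram that uses no inverses an expansion. Two expansions of a word have a common further expansion, so every arrow is an expansion followed by the inverse of one.

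Call a pair of consecutive points *visible* if some expansion puts them in different letters. Arrows preserve visibility. Any consecutive pair is carried by some arrow to the division between two letters of a word $x^k$. So all consecutive pairs are visible, which proves the first statement.

It follows that taking addresses identifies each letter with a lexicographically ordered set of infinite paths that depends only on the words $w_s$. Comparing $\sigma$-addresses with $\tau$-addresses gives $\epsilon$ and shows it is unique. ∎

**1.2. A basis with many letters.** Add a copy $y$ of $x^{n-2}$, and use move 2 to make the cell of $x$ into $\sigma_x:x\to xyx$. Put $W=xy$. Then we have
$$\sigma_x:x\to Wx,\qquad \mu=\sigma_x\oplus1_y:W\to WW.$$

Next add any finite set $Z=\{z_1,\dots,z_k\}$ of copies of $W$, with cells $\nu_z:z\to W$. Put $\hat z=WzW$, $V_1=\hat z_1$, $V_i=V_{i-1}\hat z_iV_{i-1}$ and $V=V_k$. There is a diagram $x\to Vx$ over $\sigma_x$ and the $\nu_z$. So move 2 makes the cell of $y$ into
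$$\sigma_y:y\to Vx^{n-2}.$$
A *base diagram* is a diagram over $\sigma_x$ and $\sigma_y$.

**Lemma 1.2.1.** *Modulo base diagrams, the words that begin and end with $W$ form a monoid with identity $W$. In it, $\xi=WxW$ and all the $\hat z$ are invertible.*

*Proof.* The first statement follows from $\mu$. In the monoid, $W=WxVx^{n-2}W=\xi V\xi^{n-2}$. If $aba$ is invertible in a monoid, then so are $a$ and $b$. Since $n\ge3$, we find that $\xi$ and $V$ are invertible. By descending induction, so are all $V_i$ and $\hat z_i$. ∎

Choose words $\bar\xi$ and $\bar z$ that begin and end with $W$ and represent the inverses. Choose base diagrams
$$W\to\xi\bar\xi,\qquad W\to\bar\xi\xi,\qquad\lambda_z:W\to Wz\bar z,\qquad\rho_z:W\to\bar zzW.$$

## 2. GROUPS OF DIAGRAMS

**2.1. Systems.** A *system* consists of symbols called *blocks*, each standing for a word, and cells between words in the blocks. We require that $W$ be a block, that $\mu$ be a cell, and that the non-empty words in the blocks form a group modulo diagrams. In a diagram of the system, blocks are treated as indivisible. Let $\mathcal F$ be the group of maps $W\to W$ given by such diagrams.

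A *dyadic* map is a PL map with dyadic breaks and with powers of $2$ as slopes. Reading $\mu$ as halving, each dyadic homeomorphism $[0,k]\to[0,l]$ gives a diagram $W^k\to W^l$. We use the same name for both. In particular, Thompson's group $F$ maps into $\mathcal F$.

A *chart* is a dyadic homeomorphism $\phi$ from $[0,1]$ onto an interval in $(0,1)$ with dyadic ends. For $g\in\mathcal F$, let $\phi_*g\in\mathcal F$ be the copy of $g$ over that interval. The group $F'=[F,F]$ is transitive on $k$-tuples of charts with disjoint images listed from left to right. Fix such a triple $\phi_1,\phi_2,\phi_3$, and fix $k_0\in F'$ with $k_0\phi_1=\phi_1$ and $k_0\phi_2=\phi_3$. Put
$$g_i=\phi_{i*}g,\qquad d(g)=g_1g_2^{-1},\qquad P=\bigcup_\phi\phi_*[\mathcal F,\mathcal F].$$
The union is directed, so $P$ is a group. It contains $F'$. It also contains $d(g)$, which is the commutator of $g_1$ with an element of $F'$.

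**Lemma 2.1.1.** *(a) $[g,h]_1=[d(g),k_0d(h)k_0^{-1}]$ for $g,h\in\mathcal F$.*

*(b) Every element of $P$ is a product of two commutators of elements of $\mathcal F$.*

*Proof.* The right side of (a) is $[g_1g_2^{-1},h_1h_3^{-1}]$.

For (b), let $h=c^{(1)}\cdots c^{(m)}$ be a product of commutators and let $\psi_0$ be a chart. Choose disjoint charts $\psi_0<\dots<\psi_m$ and $k\in F$ with $k\psi_i=\psi_{i+1}$. With $t=\prod_{i<m}\psi_{i*}(c^{(i+1)}\cdots c^{(m)})$ we have
$$\psi_{0*}h=[t,k]\prod_{i\ge1}\psi_{i*}c^{(i)}.$$
The last product is one commutator, since the charts are disjoint. ∎

For each block $b$ choose a word $\bar b$ and a diagram $\iota_b:W\to bW\bar b$, with $\bar W=W$ and $\iota_W$ dyadic. Extend this to words by $\overline{bu}=\bar u\bar b$ and $\iota_{bu}=(1\oplus\iota_u\oplus1)\iota_b$, starting from $\iota_\emptyset=1$. Put
$$\delta_u(g)=\iota_u^{-1}(1_u\oplus g\oplus1_{\bar u})\iota_u.$$
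Then $\delta_{uv}=\delta_u\delta_v$. For a cell $c:\ell\to r$, the words $\bar\ell$ and $\bar r$ represent the same group element. Choose a diagram $\bar c:\bar\ell\to\bar r$ and put $g_c=\iota_r^{-1}(c\oplus1_W\oplus\bar c)\iota_\ell$.

**Lemma 2.1.2.** *The group $P$ is generated by $F'$ and the elements $d(\delta_pg_c)$, for all cells $c$ and words $p$.*

*Proof.* Let $H$ be the group they generate, and let $H^+=\{g:d(g)\in H\}$. By Lemma 2.1.1(a), $H$ contains $\phi_*[g,h]$ for all $g,h\in H^+$ and all charts $\phi$. Since $d(g)d(h)=d(gh)[g,h]_2$, the set $H^+$ is a group. It contains $F$. It is preserved by every $\phi_*$, because $d(\phi_*g)$ is conjugate to $d(g)$ under $F'$.

For all words $p$ and $q$,
$$\delta_pg_c=\iota_{prq}^{-1}\,(1_p\oplus c\oplus1_{qW\bar q}\oplus\bar c\oplus1_{\bar p})\,\iota_{p\ell q}.$$
Multiplying these along a diagram for $g\in\mathcal F$ shows that $H^+$ contains $\iota_W^{-1}(g\oplus1\oplus\bar g)\iota_W$ for some $\bar g\in\mathcal F$. So for any $g$ and $h$ it contains $g_1\bar g_2$ and $h_1\bar h_3$, whose commutator is $[g,h]_1$. Hence $H$ contains every $\phi_*[g,h]$. ∎

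**Lemma 2.1.3.** *For each block $b$ there is an endomorphism $\kappa_b$ of $\mathcal F$ with $\kappa_b(d(g))=d(\delta_bg)$ for all $g$. It has the form $g\mapsto\phi_*(k^{-1}(1\oplus g\oplus1)k)$ for a diagram $k$, and so preserves $P$.*

*Proof.* Write $d(g)=j^{-1}(1\oplus g\oplus1\oplus g^{-1}\oplus1)j$ with $j:W\to W^5$ dyadic. Apply $\iota_b\oplus1\oplus\iota_b$ to the middle three factors. This gives
$$b\,\underline W\,\bar bWb\,\underline W\,\bar b,$$
and $d(\delta_bg)$ acts by $g$ and $g^{-1}$ on the underlined factors. Apply diagrams $b\to bW$, $\bar bWb\to W$ and $\bar b\to W\bar b$ to reach $bW^5\bar b$. Then apply $j^{-1}$ to reach $bW\bar b$. The map has become $1\oplus d(g)\oplus1$. ∎

**2.2. The systems $\mathcal D_Y$.** For $Y\subseteq Z$, the system $\mathcal D_Y$ has blocks $W,\xi,\bar\xi$, together with $z,\bar z$ for $z\in Y$. It has two kinds of cells.

- The *common* cells are $\mu$, the maps $W\to\xi\bar\xi$ and $W\to\bar\xi\xi$, the maps $b\to Wb$ and $b\to bW$ given by $\mu$ for $b=\xi,\bar\xi$, and one base diagram $\omega:W\to W$ chosen below.
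- The cells *belonging to* $z\in Y$ are $\nu_z$, $\lambda_z$, $\rho_z$, and the maps $\bar z\to W\bar z$ and $\bar z\to\bar zW$ given by $\mu$.

We write $\mathcal F_Y$ and $P_Y$ for the associated groups.

In $\mathcal D_{\{z\}}$, both $z$ and $\bar z$ are equivalent to $W$. So we can make the choices of Section 2.1 so that $\delta_z=\delta_{\bar z}=\delta_W$. We make the choices for common blocks and cells in $\mathcal D_\emptyset$. We make those for $z$ in $\mathcal D_{\{z\}}$, by the same formulas for every $z$. By Lemma 2.1.2, $P_Y$ is generated by the groups $P_{\{z\}}$, $z\in Y$, when $Y\neq\emptyset$.

Let $\mathcal F^*$ be the group of all arrows $W\to W$.

**Proposition 2.2.1.** *The cell $\omega$ can be chosen so that $P_Z=\bigcup_\phi\phi_*[\mathcal F^*,\mathcal F^*]$.*

*Proof.* The group $\mathcal F^*$ is finitely generated [4, Lemma 2.3.1]. Each generator $g$ is a composition of the maps $x\to Wx$, $W\to WW$, $W\to x^{n-1}$ and their inverses, applied within words in $x$ and $W$. The map $W\to x^{n-1}$ is a composition of base diagrams and the maps $\hat\nu_z=1\oplus\nu_z\oplus1:\hat z\to W^3$.

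So $1_W\oplus g\oplus1_W$ is a composition of base diagrams and maps $1_p\oplus\hat\nu_z^{\pm1}\oplus1_q$, where $p$ and $q$ are words in $x$, $W$ and the $\hat z$. Using $\mu$, we may assume that $p$ and $q$ begin and end with $W$. Base diagrams then convert them to words in $W$, $\xi$ and the $\hat z$.

Form a system with blocks $W,\xi,\bar\xi,\hat z,\bar z$ and three kinds of cells:

1. the base diagrams from Section 1.2 that make $W$ an identity and provide inverses;
2. the $\hat\nu_z$;
3. the finitely many base diagrams that occur in the compositions above.

Its group $P$ is $\bigcup_\phi\phi_*[\mathcal F^*,\mathcal F^*]$. Build its $\iota_b$ and $\kappa_b$ from cells of the first kind. These are diagrams of $\mathcal D_Z$, so each $\kappa_b$ preserves $P_Z$. For cells of the first two kinds we can take $g_c\in\mathcal F_Z$. For cells of the third kind we can take $g_c$ to be a base diagram.

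Let $\omega$ be a product of copies of these last $g_c$ in disjoint charts. Let $k\in F'$ move the chart of one $g_c$ to the right, off itself, and fix the other charts. Then $[\omega,k]_1\in P_Z$ is conjugate to $d(g_c)$ under $F'$. So $P_Z$ contains every $d(g_c)$, and Lemmas 2.1.3 and 2.1.2 finish the proof. ∎

## 3. TWISTS

**3.1. Twisting a letter.** Declare each $z\in Z$ to be *right* or *left*. Put $\sigma_z=\lambda_z\nu_z$ for a right letter and $\sigma_z=\rho_z\nu_z$ for a left letter. By move 2, these form a basis together with $\sigma_x$ and $\sigma_y$. We describe everything for right letters. For left letters, take mirror images.

By Lemma 1.1.1, iterating $\sigma_z:z\to Wz\bar z$ on the middle $z$ gives an order isomorphism
$$U_z:z\to(WWW\cdots)\ast(\cdots\bar z\bar z\bar z),$$
where $\ast$ is one point. The *half-line* of $z$ is the part $WWW\cdots$, which we regard as lying over $[0,\infty)$.

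Call a map of the half-line *finitary over $Y$* if it is a diagram $W^k\to W^k$ of $\mathcal D_Y$ extended by the identity. An order automorphism $g$ of the half-line is *admissible over $Y$* if it agrees on each $W^k$ with a finitary map and $\partial g=(1_W\oplus g)g^{-1}$ is finitary. Admissible maps normalize the finitary maps. They form a group, since $\partial(gh)=(\partial g)\,g(\partial h)g^{-1}$.

**Lemma 3.1.1.** *Let $z\notin Y$, and let $g$ be admissible over $Y$. There is a unique automorphism $\epsilon=E_z(g)$ that fixes $\sigma_s$ for all $s\ne z$ and satisfies ${}^\epsilon U_z=g^{-1}U_z$. Further:*

*(a) $E_z$ is an injective homomorphism.*

*(b) $E_z(g)$ fixes the diagrams of $\mathcal D_{Y'}$ if $z\notin Y'$, and permutes them if $Y'\supseteq Y\cup\{z\}$.*

*(c) Let $\eta=E_u(h)$, where $u\ne z$ and $h$ is admissible over a set containing neither $u$ nor $z$. Then $\eta E_z(g)\eta^{-1}=E_z({}^\eta g)$.*

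*Proof.* Put $\tilde g=U_z^{-1}gU_z$ and
$$\tau=(1\oplus\tilde g\oplus1)\,\sigma_z\,\tilde g^{-1}=\sigma_z\,U_z^{-1}(\partial g)U_z.$$
The second expression shows that $\tau$ is a diagram of $\mathcal D_{Y\cup\{z\}}$. The first shows that iterating $\tau$ gives $g^{-1}U_z$ in place of $U_z$. So the same construction applied to $\tau$ and $g^{-1}$ returns $\sigma_z$, and $\sigma_z$ is a diagram over $\tau$ and the other $\sigma_s$.

Replacing $\sigma_z$ by $\tau$ therefore gives a basis, and Lemma 1.1.1 gives $\epsilon$. It is unique because $U_z$ determines $\sigma_z$. It fixes every map that is admissible over a set not containing $z$. Now (a) and (c) follow by evaluating on $U_z$ and on the other cells, and (b) follows from (a) and the formula for $\tau$. ∎

**3.2. Sites and lines.** From now on $Z=\{1,\dots,N\}\times\mathbf Z/4$. The four letters $(i,a)$ form the *site* $i$. A letter $(i,a)$ is right if $a$ is even and left if $a$ is odd. The *neighbor* of $z=(i,a)$ is $z'=(i,a+1)$.

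Let $z$ be a right letter. Apply $\rho_{z'}$ to the first $W$ of its half-line, and then apply $U_{z'}$ to the displayed $z'$ in $\bar z'z'W$. Between the two points $\ast$ we now see a two-sided infinite word $\cdots WWW\cdots$. This is the *line* $\Lambda_z\subset z$. It lies over $\mathbf R$. The part over $[1,\infty)$ keeps its coordinates from the half-line of $z$, and the part over $(-\infty,0]$ is the half-line of $z'$.

The following act on the line.

- $P_Y(\mathbf R)$ is the union of the groups $\phi_*[\mathcal F_Y,\mathcal F_Y]$ over charts $\phi$ with image anywhere in $\mathbf R$. It contains the group $F'(\mathbf R)$ of compactly supported dyadic maps.
- $\mathcal A$ is the group of dyadic maps that are the identity on $(-\infty,1]$ and commute with the unit translation near $+\infty$.
- For $h\in P_Y$, $\alpha(h)$ is the copy of $h$ over $[1,2]$, and $\beta(h)$ is the product of its copies over all $[k,k+1]$ with $k\ge1$.

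Write $F_{[a,b]}$ for the copy of $F$ over $[a,b]$. The group $\mathcal A$ is finitely generated. Indeed, its germs at $+\infty$ form a cyclic central extension of Thompson's group $T$, and the kernel is exhausted by the conjugates of $F_{[1,2]}$ under powers of one element. Note also that $F'(\mathbf R)$ and $\alpha P_Y$ generate $P_Y(\mathbf R)$.

Put
$$L_Y=\langle\mathcal A,\beta P_Y\rangle,\qquad\hat L_Y=P_Y(\mathbf R)L_Y.$$
Viewed on the half-line of $z$, elements of $\hat L_Y$ are admissible over $Y\cup\{z'\}$. So $E_z$ is defined on $\hat L_Y$ when $z\notin Y$. Let $G_N$ be the group generated by all the $E_z(\hat L_{Z\setminus\{z\}})$.

For $g\in P_Z(\mathbf R)$ and $z=(i,0)$, let $I_i(g)$ be the arrow $z\to z$ that acts by $g$ on $\Lambda_z$ and trivially elsewhere. Put $Q_i=I_i(P_Z(\mathbf R))$.

**Lemma 3.2.1.** *Let $\epsilon=E_u(h)$ with $h\in\hat L_Y$. Then $\epsilon_z$ preserves $\Lambda_z$. It acts there by $\epsilon_W$ on each factor, followed by a map $k$, where:*

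- *$k=h$ if $u=z$;*
- *$k$ is $h$, viewed on the half-line of $z'$, if $u=z'$;*
- *$k=1$ otherwise.*

*For $z=(i,0)$ we have ${}^\epsilon I_i(g)=I_i(k\,{}^\epsilon g\,k^{-1})$. If $z\notin Y\cup\{u,u'\}$, then*
$$\epsilon E_z(g)\epsilon^{-1}=E_z(k\,{}^\epsilon g\,k^{-1}).$$

*Proof.* The equation ${}^\epsilon U_u=h^{-1}U_u$ says that $\epsilon_u$ acts on the half-line of $u$ factor by factor, followed by $h$. Also $\epsilon$ fixes the base diagrams and every other $U_z$. This gives the action on $\Lambda_z$. The formulas follow, using Lemma 3.1.1(c). ∎

So we can form
$$\Gamma_N=(Q_1\times\dots\times Q_N)\rtimes G_N.$$
For a set $I$ of sites, let $\Gamma(I)$ be generated by the groups $E_z(\hat L_Y)$ and $I_i(P_Y(\mathbf R))$ for which $z$, $i$ and $Y$ involve only sites in $I$. By Lemma 3.1.1, $\Gamma(I)$ and $\Gamma(J)$ commute when $I$ and $J$ are disjoint.

**3.3. A commutator formula.** A *slot at site $i$* is one of the nine homomorphisms $E_z\alpha$, $E_z\beta$ and $I_i\alpha$, with $z$ in site $i$. The first two kinds are defined on $P_{Z\setminus\{z\}}$, and the last on $P_Z$. We write $e_i$ for the slot $E_{(i,0)}\beta$.

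**Lemma 3.3.1.** *Let $u=(k,0)$. There are $a_k,s_k\in P_{\{u\}}$, given by the same formulas for all $k$, with the following property. If $g\in\mathcal F_Y$, $u\notin Y$ and $\epsilon=e_k(d(g))$, then*
$$d(g)=a_k\,s_k\,({}^\epsilon s_k)^{-1}a_k^{-1}.\tag{1}$$

*Proof.* Apply $\lambda_u$, and then $\sigma_u$ three times, to get a diagram
$$\theta:W\to WW\,\underline W\,Wu\bar u^4.$$
The underlined factor lies over $[1,2]$ in the half-line of $u$. For $f\in\mathcal F_Y$, let $\theta_*f$ be the map of $W$ that acts by $f$ on this factor. With $h=d(g)$, Lemma 3.1.1 gives ${}^\epsilon(\theta_*k_0)=\theta_*(hk_0h^{-1})$. So $s_k=(\theta_*k_0)_1$ satisfies
$$s_k({}^\epsilon s_k)^{-1}=(\theta_*[k_0,h])_1=(\theta_*(g_2g_3^{-1}))_1.$$

The word $Wu\bar u^4$ is equivalent to $W$ in $\mathcal D_{\{u\}}$. So some $f_0\in\mathcal F_{\{u\}}$ conjugates $\theta_*$ to $\phi_{1*}$. Conjugation by $d(f_0)$ turns the displayed element into $((g_2g_3^{-1})_1)_1$. A fixed element of $F'$ conjugates this to $d(g)$. ∎

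Let $e$ be a slot defined on $P_Y$ at a site other than $k$. Applying $e$ to (1) gives
$$e(d(g))=e(a_k)\,[e(s_k),\epsilon]\,e(a_k)^{-1}.\tag{2}$$
For $b=\xi,\bar\xi$, the map $\kappa_b$ is built from base diagrams, so it commutes with the action of $\epsilon$. Hence (1) and (2) remain true, with the same $\epsilon$, when $d(g),a_k,s_k$ are replaced by $d(\delta_bg),\kappa_ba_k,\kappa_bs_k$. We call these the *shifted forms*.

**Proposition 3.3.2.** *There are finite symmetric sets $\Sigma_{ij}\subset\Gamma(\{i,j\})$, given by the same formulas for all $N$ and all $i\ne j$, such that the $\Sigma_{ij}$ with $i,j\in I$ generate $\Gamma(I)$ whenever $|I|\ge3$. Each element of $\Sigma_{ij}$ is a value of $I_i$, or of $E_z$ with $z$ in site $i$.*

*Proof.* Take the following elements and their inverses, where $z$ and $e$ run over the letters and slots at site $i$.

1. The images under $E_z$ of finite generating sets of $\mathcal A$ and $F_{[-2,2]}$, and the images of the latter set under $I_i$.
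2. The elements $e(d(g_c))$, where $c$ is common or belongs to a letter of site $i$ or $j$ that is allowed in $e$.
3. The elements $e(\kappa_ba_j)$ and $e(\kappa_bs_j)$ for $b=\xi,\bar\xi$.

By Lemma 3.2.1, conjugating by $E_z(\mathcal A)$ and $E_{z'}(\mathcal A)$ enlarges $[-2,2]$ arbitrarily. So we obtain $E_z(F'(\mathbf R))$ and $I_i(F'(\mathbf R))$. We also obtain $e(F')$ for every slot.

By Lemma 2.1.2, it remains to obtain the elements $e(d(\delta_pg_c))$. We use induction on the length of $p$, for all slots at once. A shift $\delta_W$ only conjugates $d(g)$ by an element of $F'$. For $\delta_\xi$ and $\delta_{\bar\xi}$, use the shifted form of (2), with $k\in I$ different from the sites of $e$ and $c$. ∎

**Theorem 3.3.3.** *The group $\Gamma_N$ has property (T) for all sufficiently large $N$.*

The proof occupies Sections 4 and 5. Throughout them we assume that $\Gamma_N$ fails to have (T) for infinitely many $N$, and we derive a contradiction.

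## 4. A LIMIT ACTION

**4.1. Passing to infinitely many sites.** Consider pairs $(N,w)$ with $w$ a permutation of $\{1,\dots,N\}$. In the coordinate $(N,w)$, interpret the letter $(i,a)$ as $(w(i),a)$. A formal diagram in finitely many letters of $\mathbf N\times\mathbf Z/4$ then has a value in every coordinate with $N$ large. So do the maps built from such diagrams by $\alpha$, $\beta$, $E_z$ and $I_i$. Identify two families of values when they agree for all large $N$.

This defines groups $\mathcal F_Y$, $P_Y$, $L_Y$, $\hat L_Y$ and $\Gamma(I)$ of families, for $Y\subseteq\mathbf N\times\mathbf Z/4$ and $I\subseteq\mathbf N$. The identities and generation statements of Sections 2.1 and 3 were obtained by formulas independent of the coordinate, so they hold for these groups. Proposition 2.2.1 is not needed until Section 6.

Write $\Gamma=\Gamma(\mathbf N)$, and write $P$ for the union of all the $P_Y$. The group $S$ of finitary permutations of $\mathbf N$ acts by relabeling sites.

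For an affine isometric action on a real Hilbert space, we write $o$ for the origin and $\pi$ for the linear part. Given an action of $\Gamma\rtimes S$ and a finite set $I$, let $\mathcal H_I$ be the space of vectors fixed by $\pi(\Gamma(\mathbf N\setminus I))$ and by the permutations that fix $I$ pointwise. Put
$$X_{ij}=\sum_{s\in\Sigma_{ij}}so.$$

**Proposition 4.1.1.** *There is an affine isometric action of $\Gamma\rtimes S$ on a Hilbert space $\mathcal H$ such that:*

*(a) $S$ fixes $o$, and $\Sigma_{12}$ does not;*

*(b) $\Gamma(I)$ preserves $\mathcal H_I$, and the union of the $\mathcal H_I$ is dense;*

*(c) $X_{1j}+X_{j1}\to0$ weakly as $j\to\infty$.*

*Proof.* We use a theorem of Mok, Korevaar–Schoen and Shalom; see [10, Appendix A] and [14, Appendix]. Suppose a finitely generated group lacks (T), and fix a finitely supported symmetric generating probability measure on it. Then the group has an affine isometric action in which $o$ is not fixed but is the mean of its translates.

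Apply this to $\Gamma_N$ and the list of elements of all the $\Sigma_{ij}$. Take the direct sum of copies of this action indexed by the permutations $w$, with families acting coordinatewise and with relabelings permuting the summands. Rescale so that $\sum_{s\in\Sigma_{12}}\|so\|^2=1$. By Proposition 3.3.2, each element of $\Gamma$ then moves $o$ a distance bounded independently of $N$. So an ultralimit gives an action of $\Gamma\rtimes S$ satisfying (a).

Put $D_{ij}=X_{ij}+X_{ji}$. At stage $N$ we have $\sum_{i<j}D_{ij}=0$. Pairing with $D_{12}$ gives
$$\|D_{12}\|^2+2(N-2)\langle D_{12},D_{13}\rangle+\tbinom{N-2}2\langle D_{12},D_{34}\rangle=0.$$
If $s$ and $t$ commute, then $(1-\pi(t))so=(1-\pi(s))to$. It follows that
$$\langle so+s^{-1}o,\;to+t^{-1}o\rangle=\|(1-\pi(t))so\|^2.$$
So $\langle D_{12},D_{34}\rangle$ is a positive combination of these squares. Hence $\langle D_{12},D_{13}\rangle\le0$ and $\langle D_{12},D_{34}\rangle=O(1/N)$.

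In the limit, therefore, $\pi(t)$ fixes $so$ whenever $s$ and $t$ are generators on disjoint pairs of sites. Disjoint finite sets $I$ and $J$ can be enlarged to disjoint sets of at least three sites. So $\pi(\Gamma(J))$ fixes $\Gamma(I)o$ pointwise, and $\Gamma(I)$ preserves $\mathcal H_I$. Passing to the closure of the union of the $\mathcal H_I$ gives (b).

By symmetry, the inner product of $D_{1j}$ with a vector of any $\mathcal H_I$ is eventually constant. So $D_{1j}$ converges weakly. The squared norm of the limit is $\langle D_{12},D_{13}\rangle\le0$, which gives (c). ∎

We will use the following identity twice. If a finite symmetric set $\Sigma$ fixes a point $v$, then $so=v-\pi(s)v$ for $s\in\Sigma$, and so
$$\Big\langle\sum_{s\in\Sigma}so,\;v\Big\rangle=\frac12\sum_{s\in\Sigma}\|so\|^2.\tag{3}$$

**4.2. Weak limits.** For $h\in P$, symmetry shows as above that the affine maps $e_k(h)$ converge weakly as $k\to\infty$. Call the limit $M(h)$, and call its linear part $\Pi(h)$. Passing to the limit in the corresponding statements about $e_k(h)$, one index at a time, gives the following.

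- The maps $M(h)$ commute, and $\Pi(h)^*=\Pi(h^{-1})$.
- We have $\gamma M(h)\gamma^{-1}=M({}^\gamma h)$ for $\gamma\in\Gamma$. Here the $Q_i$ act trivially on $P$.
- If $h$ involves only sites in $I$, then $M(h)$ preserves $\mathcal H_I$.

For $v\in\mathcal H$ put
$$H(v)=\{h\in P:\Pi(h)v=v\}=\{h\in P:\|\pi(e_k(h))v-v\|\to0\}.$$
This is a subgroup, and $H(\pi(\gamma)v)={}^\gamma H(v)$. If $v\in\mathcal H_I$, then the displayed norm is eventually constant, and $H(v)$ contains $P_Y$ whenever $Y$ avoids the sites in $I$.

**Lemma 4.2.1.** *Each $\Pi(d(g))$ is idempotent.*

*Proof.* Let $q_k$ be the orthogonal projection onto $\{v:a_k,s_k\in H(v)\}$. It commutes with every $\Pi(h)$, and $q_k\to1$ strongly.

Let $v\in\mathcal H_I$, let $k$ be large, and put $\epsilon=e_k(d(g))$. Then $H(q_k\pi(\epsilon)v)$ contains ${}^\epsilon s_k$, $a_k$ and $s_k$. By (1), it contains $d(g)$. The vectors $q_k\pi(\epsilon)v$ converge weakly to $\Pi(d(g))v$, which is therefore fixed by $\Pi(d(g))$. ∎

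**Lemma 4.2.2.** *Let $v\in\mathcal H_I$. If $d(g_c)\in H(v)$ for all cells $c$ belonging to letters of sites in $I$, then $H(v)=P$.*

*Proof.* The group $H(v)$ contains $F'$ and every $d(g_c)$. Suppose it contains $d(g)$. For large $k$, the linear part of $\epsilon=e_k(d(g))$ fixes $v$, so $\epsilon$ preserves $H(v)$. Also $H(v)$ contains $\kappa_ba_k$ and $\kappa_bs_k$ for $b=\xi,\bar\xi$. By the shifted form of (1), it contains $d(\delta_bg)$. The other shifts only conjugate $d(g)$ by $F'$. Now apply Lemma 2.1.2. ∎

## 5. RESTRICTIONS ON THE LIMIT ACTION

The closed subspace $\mathcal H^0=\{v:H(v)=P\}$ is invariant under $\pi(\Gamma\rtimes S)$. The action is the direct sum of its projections to $\mathcal H^0$ and to the orthogonal complement, and at least one summand satisfies Proposition 4.1.1. So it is enough to rule out the two cases $\mathcal H^0=0$ and $\mathcal H^0=\mathcal H$.

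**5.1. The first case.**

**Proposition 5.1.1.** *The case $\mathcal H^0=0$ does not occur.*

*Proof.* Let $B_j$ be the product of the maps $M(d(g_c))$ over the cells belonging to letters of site $j$. Put $v_j=B_jo\in\mathcal H_{\{j\}}$. By Lemmas 4.2.1 and 4.2.2, the linear part of $B_1B_2$ maps $\mathcal H_{\{1,2\}}$ into $\mathcal H^0=0$. So $B_1B_2$ is constant on $\mathcal H_{\{1,2\}}$, with value
$$v=B_1v_2=v_1+v_2.$$

Consider the maps $M(h)$ with $h$ involving only sites $1$ and $2$. They commute with $B_1B_2$, so $v$ is their unique common fixed point in $\mathcal H_{\{1,2\}}$. The group $\Gamma(\{1,2\})$ normalizes this family and preserves $\mathcal H_{\{1,2\}}$. Hence it fixes $v$.

For all $j\ge2$ we have $\langle X_{12}+X_{21},v_1\rangle=\langle X_{1j}+X_{j1},v_1\rangle$. This is zero by Proposition 4.1.1(c), and the same holds for $v_2$ by symmetry. By (3), $\Sigma_{12}$ fixes $o$, a contradiction. ∎

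**5.2. A fixed point lemma.** Call a set of isometries *bounded* if it moves $o$ by a bounded amount. Finite products of bounded sets are bounded. A bounded group has a fixed point, and the nearest point projection onto its fixed set sends each point into the closed convex hull of its orbit.

**Lemma 5.2.1.** *Let $\hat L_Y$ act by affine isometries on a Hilbert space. If $\alpha(\phi_*P_Y)$ and $\beta(\phi_*P_Y)$ are bounded for every chart $\phi$, then $L_Y$ is bounded.*

*Proof.* We use intervals $J=[a,b]\subset(1,\infty)$ with dyadic ends and length less than $1$. Let $B_J$ be the product of three commuting groups:

- the copy of $FP_Y$ over $[1,a]$;
- the copy of $F$ over $J$, repeated periodically to the right;
- the copy of $FP_Y$ over $[b,a+1]$, repeated periodically to the right.

Each is conjugate in $\hat L_Y$ into one of the groups assumed bounded. So $B_J$ is bounded.

Say that $\ell\in\mathcal A$ is *periodic from $J$* if $\ell(t+1)=\ell(t)+1$ for $t\ge a$. Such an $\ell$ conjugates $B_J$ to $B_{\ell J}$, and it lies in $B_J$ if $\ell J=J$. Any one of our intervals can be carried to any other in this way. So there are points $y_J$, fixed by $B_J$, with $\ell y_J=y_{\ell J}$ whenever $\ell$ is periodic from $J$.

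Call two disjoint intervals *close* if their union has diameter less than $1$. Any close pair is carried to any other by an element that is periodic from its left member. So $\|y_J-y_{J'}\|$ has one value $D$ on all close pairs. In a set with all mutual distances equal to $D$, the means of disjoint subsets of sizes $p$ and $q$ are at squared distance $\frac{D^2}2(\frac1p+\frac1q)$.

Let $J_k$ be disjoint intervals converging to a point $t>1$. Then the means of the points $y_{J_k}$ converge. Two such sequences with limits $t\ne t'$ and $|t-t'|<1$ give the same point, since their tails together form an equidistant set. By chaining, all such sequences give the same point $y$.

Each $\ell\in\mathcal A$ is periodic from all intervals far enough to the right, so it fixes $y$. For $h\in P_Y$, the element $\beta(h)$ lies in $B_J$ for all $J$ in a small neighborhood of $2$. So $\beta(h)$ also fixes $y$. ∎

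**5.3. The second case.**

**Proposition 5.3.1.** *The case $\mathcal H^0=\mathcal H$ does not occur.*

*Proof.* For a letter $z$, let $R_z=E_z(\hat L_Y)$ with $Y$ the set of all letters other than $z$. Let $R_z^-$ be the subgroup obtained by taking for $Y$ the letters outside the site of $z$. Let $R_i$ be generated by $Q_i$ and the four groups $R_z$ of site $i$. Thus $\Sigma_{ij}\subset R_i$.

*Step 1. If $i\notin I$, then $\pi(R_i)$ fixes $\mathcal H_I$ pointwise.*

The group $R_i$ is generated by elements of $\Gamma(\{i\})$ and elements $e(d(g))$ with $e$ a slot at $i$. Let $v\in\mathcal H_I$ and take $k$ large in (2). The linear parts of $e(a_k)$ and $e(s_k)$ fix $v$ by the definition of $\mathcal H_I$. The linear part of $\epsilon$ fixes $v$ because $v\in\mathcal H^0$. This proves the claim.

It follows that $so+s^{-1}o=(1-\pi(s^{-1}))so$ is orthogonal to $\mathcal H_I$ for $s\in\Sigma_{j1}$ and $j\notin I$. So $X_{j1}\to0$ weakly. By Proposition 4.1.1(c),
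$$X_{1j}\to0\quad\text{weakly.}\tag{4}$$

*Step 2. If $Y$ is the set of letters outside the site of $z$, then $E_z(L_Y)$ is bounded.*

Let $e$ be $E_z\alpha$ or $E_z\beta$, let $g\in\mathcal F_Y$, and take $k$ large in (2). By Step 1, $\pi(e(s_k))$ fixes $\epsilon^{-1}o$. So $\epsilon e(s_k)\epsilon^{-1}$ and $e(s_k)$ move $o$ equally far. Hence
$$\|e(d(g))o\|\le2\|e(a_k)o\|+2\|e(s_k)o\|.$$
The right side depends on neither $k$ nor $g$. By Lemma 2.1.1, $e(\phi_*P_Y)$ is bounded for each chart $\phi$. Now apply Lemma 5.2.1.

*Step 3. Every $R_z$ and every $Q_i$ is bounded.*

By Step 2 and symmetry, the elements $\epsilon$ in (2) form a bounded set as $g$ and $k$ vary, provided $g$ does not involve site $k$. So (2) and Lemma 2.1.1 show that $e(\phi_*P_Y)$ is bounded for every slot $e$, with $P_Y$ now its whole domain.

Conjugating by one element of $F'(\mathbf R)$, we see that $E_z$ and $I_i$ are bounded on the copy of $P_Y$ over $[-2,2]$. By Lemma 3.2.1, every element of $E_z(P_Y(\mathbf R))$ is conjugate into the image of this copy by an element of $E_z(\mathcal A)E_{z'}(\mathcal A)$. That set is bounded by Step 2. So $E_z(P_Y(\mathbf R))$ is bounded, and the same argument applies to $Q_i$. Finally, $E_z(L_Y)$ is bounded by Lemma 5.2.1.

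*Step 4. The groups $R_z^-$ and $R_z$ have the same fixed points.*

Let $v_k$ be the fixed point of $R_{(k,0)}$ nearest to $o$. An element $\gamma\in\Gamma(\mathbf N\setminus\{k\})$ normalizes $R_{(k,0)}$, and $\gamma o$ is fixed by $\pi(R_{(k,0)})$ by Step 1. So $\pi(\gamma)$ preserves the fixed set of $R_{(k,0)}$, as do the permutations that fix $k$. Hence $v_k\in\mathcal H_{\{k\}}$.

Let $y$ be fixed by $R_z^-$, let $e$ be $E_z\alpha$ or $E_z\beta$, and take $k$ large in (2). By Step 1, $\pi(R_z)$ fixes $v_k$. So $e(a_k)$ and $e(s_k)$ fix $y+v_k$. The element $\epsilon\in R_{(k,0)}$ moves $y+v_k$ by $\|\pi(\epsilon)y-y\|$, which tends to $0$ because $y\in\mathcal H^0$.

Thus $e(d(g))$ moves $y+v_k$ by an amount tending to $0$. It moves $y$ by the same amount, so it fixes $y$. These elements and $R_z^-$ generate $R_z$.

*Step 5. The group $R_1$ has a fixed point.*

Let $z$ and $u$ be distinct letters of site $1$. Since the neighbors form a cycle of length four, we can name them so that $z\ne u'$. By Lemma 3.2.1, $R_u^-$ normalizes $R_z$, and so preserves its fixed set. By Step 4, the nearest point projection onto the fixed set of $R_u$ then preserves the fixed set of $R_z$. So the two projections commute.

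Each $R_u$ also normalizes $Q_1$. Thus the projections onto the fixed sets of the four $R_z$ and of $Q_1$ commute pairwise. Their product sends $o$ to a point $v$ fixed by $R_1$.

Now (3) gives
$$\frac12\sum_{s\in\Sigma_{12}}\|so\|^2=\langle X_{1j},v\rangle$$
for every $j\ge2$. By (4), $\Sigma_{12}$ fixes $o$, a contradiction. ∎

This completes the proof of Theorem 3.3.3.

## 6. ON THE STRUCTURE OF THE AUTOMORPHISM GROUPS

**6.1. Results for $n\ge3$.** Fix $N$ so that $\Gamma_N$ has property (T), and put $G=G_N$. The quotients $G$ and $Q_1\rtimes G$ of $\Gamma_N$ have property (T).

**Theorem 6.1.1.** *The group $G$ is infinite. It acts faithfully on $\mathbf R$ by homeomorphisms that fix $0$, commute with $t_1$ and normalize $A_n(\mathbf R)$, and no non-trivial element is PL. It embeds in the automorphism group and in the outer automorphism group of each of $F_n$, $F_{n,\infty}$ and $T_{n,r}$.*

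*Proof.* The group $G$ contains the infinite group $E_z(\mathcal A)$.

For $\epsilon\in G$, the map $\epsilon_x$ induces a homeomorphism of $[0,1]$. Extend it to commute with $t_1$. Every element of $A_n(\mathbf R)$ agrees locally with an arrow between intervals with integer ends [4, Proposition 1.2.2]. So the extension normalizes $A_n(\mathbf R)$. Since it commutes with $t_1$, it also normalizes $F_n$, $F_{n,\infty}$ and each $T_{n,r}$.

Since $\epsilon$ fixes $\sigma_x$, the restriction of $\epsilon_x$ to $[0,n^{-k}]$ is a scaled copy of $\epsilon_x$ for every $k$. If $\epsilon_x$ is PL, it is therefore the identity. Then $\epsilon_y$ and all $\epsilon_z$ are trivial, because $\epsilon$ fixes $\sigma_x$ and $\sigma_y$. Inner automorphisms are PL, so the last statement follows. ∎

**Theorem 6.1.2.** *There is a subgroup of $\mathrm{Aut}(F_{n,\infty})$ with property (T) that contains $F_n^s$ as a normal subgroup.*

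*Proof.* Let $\Lambda=\Lambda_{(1,0)}$. Identify each factor $W$ of $\Lambda$ with $x^{n-1}$, and undo the doubling of points. This makes $Q_1\rtimes G$ act on $\mathbf R$. By Proposition 2.2.1, $Q_1$ acts as $[F_n^0,F_n^0]=F_n^s$.

By Lemma 3.2.1, each generator of $G$ acts as a normalizer of $A_n(\mathbf R)$ that commutes with $t_{n-1}$ near $\pm\infty$. So it normalizes $F_{n,\infty}$. The image of $Q_1\rtimes G$ is the required group. ∎

**Theorem 6.1.3.** *If $r$ is prime to $n-1$, then the subgroup $T_{n,r}\rtimes G$ of $\mathrm{Aut}(T_{n,r})$ has property (T).*

*Proof.* A countable group has (T) exactly when all its affine isometric actions on Hilbert spaces are bounded [1, Theorem 2.12.4]. Take such an action. The group $G$ is bounded, so we must show that $T_{n,r}$ is bounded.

An *arc* will be an open arc that is not dense. For an arc $J$, let $F^0(J)$ consist of the elements of $T_{n,r}$ with compact support in $J$, and let $F^s(J)$ be its commutator subgroup. The cells $\sigma_x$ and $\sigma_y$ embed $\Lambda$ in $x$, equivariantly for $G$. This embeds $Q_1\rtimes G$ in our group, with $Q_1$ equal to some $F^s(J)$. Any arc can be moved into any other, so every $F^s(J)$ is bounded.

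Next we bound $F^0(J)$. By [4, Lemmas 2.1.2 and 2.4.1, Proposition 2.4.2], the abelianization of $F_n^0$ is the lattice of integer vectors indexed by $\mathbf Z/(n-1)$ with sum zero, and $t_1$ acts on it by a cyclic shift $\tau$. Lifting $J$ to $\mathbf R$ identifies $F^0(J)/F^s(J)$ with this lattice. This is because $F_n^0$ can push any compact set into the lift while fixing a prescribed compact subset of the lift.

Choose short overlapping arcs $J=J_0,J_1,\dots,J_m=J$ that go once around the circle, and an arc $K$ with closure in $J$. Choose $u_i\in F^0(J_{i-1}\cup J_i)$ so that $u_i\cdots u_1$ takes the closure of $K$ into $J_i$. Put $u=u_m\cdots u_1$.

For $h\in F^0(K)$, the commutator $[u,h]\in F^0(J)$ is a product of one element from each $F^s(J_{i-1}\cup J_i)$. So these commutators form a bounded set. Their classes form the image of $\tau^{\pm r}-1$. Since $r$ is prime to $n-1$, this map is injective on the lattice, and its image has finite index. So $F^0(J)$ is bounded for this arc, and hence for every arc.

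Finally, let $g\in T_{n,r}$, and fix distinct points $p$ and $q$ of $\mathbf Z[\frac1n]/r\mathbf Z$. Each $F^0(J)$ has finitely many orbits on such points in $J$ [4, Lemma 1.2.1], and two arcs cover the circle. So after multiplying $g$ by elements of fixed bounded sets, we may assume first that $g$ fixes $p$, and then that $g$ is the identity near $p$.

Fix two arcs that contain $q$ and whose union is the complement of $p$. One of them contains $g(q)$. Multiplying by an element supported in that arc makes $g$ the identity near $q$ as well. Now $g$ lies in the product of the groups $F^0$ of the two arcs between $p$ and $q$. So $T_{n,r}$ is bounded. ∎

**6.2. Comparison with $n=2$.**

**Corollary 6.2.1.** *Let $n\ge2$, and let $r$ be prime to $n-1$. Each of the following holds if and only if $n\ge3$.*

*(a) $\mathrm{Aut}(F_{n,\infty})$ has an infinite subgroup with property (T).*

*(b) $\mathrm{Aut}(T_{n,r})$ has an infinite subgroup with property (T).*

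*(c) The pair $(\mathrm{Aut}(T_{n,r}),T_{n,r})$ has relative property (T).*

*For $n\ge3$, the pair $(\mathrm{Aut}(F_{n,\infty}),F_n^s)$ also has relative property (T).*

*Proof.* For $n\ge3$, use the three theorems above. For $n=2$, the group $T$ has index two in $\mathrm{Aut}(T)$, and a subgroup of index two in $\mathrm{Aut}(F)$ maps to $T\times T$ with kernel $F$ [3]. Since $F$ and $T$ act properly on Hilbert spaces [7], all three statements fail. ∎

## 7. QUESTIONS

**Question 7.1.** Is $\mathrm{Out}(T_{n,r})$ finitely generated for $n\ge3$? This question goes back to [4].

**Question 7.2.** Does $\mathrm{Out}(T_{n,1})$ itself have property (T) for some $n\ge3$? By Corollary 6.2.1, this is equivalent to asking the same of $\mathrm{Aut}(T_{n,1})$.

**Question 7.3.** How large must $N$ be in Theorem 3.3.3? Our proof gives no bound.
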